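\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\inte}{int}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Scattering Data for Finite-Gap Backgrounds]{Scattering Data for Finite-Gap Backgrounds: A Short Proof of the Characterization Theorem}
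\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Egorova, Michor, and Teschl which characterizes the scattering data of Jacobi operators with steplike finite-gap backgrounds. Both directions are derived from one scalar product. In particular, the left and right Marchenko equations lead to the same operator because the scalar product of their solutions is equal to its own reciprocal.
\end{abstract}

\maketitle

\section{Introduction}

We consider Jacobi operators
\begin{equation}
Hf(n)=a(n-1)f(n-1)+b(n)f(n)+a(n)f(n+1),\quad a(n)>0,\ b(n)\in\R,
\end{equation}
on $\ell^2(\Z)$ whose coefficients approach the coefficients $a^\pm$, $b^\pm$ of quasi-periodic finite-gap operators $H^\pm$ as $n\to\pm\infty$. The two backgrounds are fixed throughout. Their spectra may be in any mutual position, and their Dirichlet eigenvalues may sit at band edges.

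\begin{dfn}
For an integer $q\ge0$, the class $\cB_q=\cB_q(H^+,H^-)$ consists of the operators $H$ for which, with both signs,
\[
\sum_{n=0}^{\pm\infty}|n|^q\big(|a(n)-a^\pm(n)|+|b(n)-b^\pm(n)|\big)<\infty.
\]
\end{dfn}

Egorova, Michor, and Teschl \cite[Theorems 2.5 and 3.3]{EMT} described the scattering data of this class by four conditions ${\bf I}$--${\bf IV_q}$, which are recalled in Section~\ref{secD}. For $q\ge2$, passing to the scattering data is a bijection from $\cB_q$ onto the data which satisfy these conditions. For $q=1$ the conditions are necessary, and they suffice to reconstruct an operator in $\cB_0$ with the given data.

The original proof extends over three papers. The transformation operators come from \cite{EMT1}, while the properties of the scattering matrix, the Marchenko equations, and the agreement of the left and right reconstructions come from \cite{EMT3}. Our purpose is to give a short proof of the whole result, including the case $q=1$; see Theorems~\ref{thmN} and~\ref{thmS}. Apart from standard analysis it uses only the textbook facts (W1)--(W3) on $H^\pm$ listed below. The additional results of \cite{EMT} on constant backgrounds are not discussed here.

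We number the steps as in \cite{EMT} and carry them out as follows.

{\it Steps 1--2.} We multiply the Weyl solutions by a factor which removes all their finite singularities and keeps them real in the gaps. This eliminates the Dirichlet eigenvalues from the problem. The transformation operators are estimated only for large $|n|$, where a contraction argument applies.

{\it Step 3.} The conditions on the two reflection coefficients, including those at the band edges, become identities for one continuous function on the real line. The size of the Wronskian at a virtual level is read off from the imaginary parts of the Weyl functions, without differentiating the Jost solutions.

{\it Steps 4--5.} Pairs of functions which obey the scattering relations carry a scalar product, and the Marchenko equations are orthogonality relations for it. One lemma transfers decay between the transformation operators and the Marchenko kernels in both directions.

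{\it Step 6.} Positivity of the scalar product solves the two Marchenko equations. At each site the solutions are unit vectors $e^+$ and $e^-$ in the same space.

{\it Step 7.} We evaluate $\langle e^+,e^-\rangle=c>0$ and $\langle e^-,e^+\rangle=1/c$ by the same lemma on Cauchy transforms. Hence $c=1$ and $\|e^+-e^-\|=0$. This identifies the two reconstructions, the scattering matrix, and the norming constants at once.

The general scheme goes back to Faddeev \cite{Fa} and Marchenko \cite{Ma}, and the need for a condition at the edge of the spectrum was shown by Deift and Trubowitz \cite{DT}. For Jacobi operators with constant background see \cite{CK}, \cite{Gu}, \cite{Te}. Periodic and finite-gap backgrounds were treated in \cite{BaE}, \cite{EMT1}, \cite{EMT2}, \cite{EMT3}, and the corresponding Schr\"odinger operators in \cite{BET}.

Three ingredients of our proof are borrowed. The residue estimate in Lemma~\ref{lemK} is the one of \cite[Section~5]{EMT1}, which builds on \cite{BoE}. The scalar product, the interpretation of the Jost solutions as an orthonormal system, and the equality $c=1$ as a criterion for uniqueness are due to Volberg and Yuditskii \cite{VY} in the case of equal spectra without eigenvalues; see \cite{PVY} for mass points. Finally, the two functions from which we obtain $c$ and $1/c$ are those which Marchenko \cite{Ma} compares by Liouville's theorem, and his method is the one followed in \cite{EMT3}. There the continuation of the second function and the study of its singularities require several lemmas. Here it is defined off the real axis from the start, by Cauchy transforms, and at a band edge it has to be estimated only along a vertical line.

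\section{Direct scattering problem}\label{secD}

We write $\CC_+$ for the open upper half plane, and values on the real line are limits from $\CC_+$. The spectral parameter is often suppressed. Statements about one half-axis are proved for the sign $+$, which is then dropped where convenient. The Wronskian is $\{f,h\}=a(n)(f(n)h(n+1)-f(n+1)h(n))$, with $a^\pm$ in place of $a$ for the backgrounds, and $\delta(n,m)$ is the Kronecker symbol.

\medskip
{\it Steps 1--2} (Weyl solutions and transformation operators).
Let
\[
\si_\pm=\bigcup_{j=0}^{r_\pm}[E_{2j}^\pm,E_{2j+1}^\pm],\qquad
P_\pm(\la)=-\prod_{j=0}^{2r_\pm+1}\sqrt{\la-E_j^\pm},
\]
where $\si_\pm$ is the spectrum of $H^\pm$ and the bands are disjoint. The sequences $a^\pm$, $1/a^\pm$, $b^\pm$ are bounded, and the following holds \cite[Chapters 2, 8, 9]{Te}.

\begin{enumerate}[(W1)]
\item The equation $H^\pm\psi=\la\psi$ has solutions $\psi^\pm(\la,n)$, $\breve\psi^\pm(\la,n)$, equal to $1$ at $n=0$, which are the two branches of a meromorphic function on the Riemann surface of $P_\pm$. They are real on $\R\setminus\si_\pm$ and conjugate to each other on $\si_\pm$. As $\la\to\infty$, $\la^{\pm n}\psi^\pm(n)$ has a positive limit and $\breve\psi^\pm(n)=O(\la^{\pm n})$.

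\item The $(0,0)$ entry of $(H^\pm-\la)^{-1}$ is $g_\pm=\pm\{\breve\psi^\pm,\psi^\pm\}^{-1}$, and
\[
g_\pm\psi^\pm(n)\breve\psi^\pm(n)=\frac1{P_\pm}\prod_{j=1}^{r_\pm}\big(\la-\mu_j^\pm(n)\big),\qquad \mu_j^\pm(n)\in[E_{2j-1}^\pm,E_{2j}^\pm].
\]
On $\si_\pm$ we have $g_\pm=\I|g_\pm|$, and $\frac1\pi\Re\int_{\si_\pm}\psi^\pm(n)\ov{\psi^\pm(m)}\,|g_\pm|\,dx=\delta(n,m)$.

\item Let $M_\pm$ consist of the $\mu_j^\pm(0)\notin\si_\pm$ which are poles of $\psi^\pm(1)$, and $\hat M_\pm$ of the $\mu_j^\pm(0)$ which are band edges. The only finite singularities of $\psi^\pm(n)$ are at most simple poles, in the local parameter, at these points. For $n=1$ all these poles are present. Put
\[
\delta_\pm=\prod_{\mu\in M_\pm}(\la-\mu),\qquad \hat\delta_\pm=\delta_\pm\prod_{E\in\hat M_\pm}\sqrt{\la-E}.
\]
For $\la\notin\si_\pm$, the solution $\tilde\psi^\pm=\delta_\pm\psi^\pm$ decays exponentially as $n\to\pm\infty$.
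\end{enumerate}

The factor $\delta_\pm$ leaves singularities at $\hat M_\pm$, and $\hat\delta_\pm$ need not be real in the gaps. We replace both by
\begin{equation}\label{d}
d_\pm(\la)=\delta_\pm(\la)\prod_{E\in\hat M_\pm}\bigg(1+\sqrt{\frac{\la-E'}{\la-E}}\,\bigg)^{-1},
\end{equation}
where $E'$ is the other end of the band containing $E$ and the root is the principal one. Each factor of the product is holomorphic and nonzero off its band, also at infinity, and positive on the rest of the real line. It is continuous on $\ov{\CC_+}$ and vanishes only at $E$, to first order in $\sqrt{\la-E}$. On the band the root is purely imaginary. Hence $\ov{d_\pm}/d_\pm$ is continuous on $\si_\pm$, with
\begin{equation}\label{phase}
\ov{d_\pm}/d_\pm=-1\ \text{ on }\hat M_\pm,\qquad \ov{d_\pm}/d_\pm=1\ \text{ on }\pa\si_\pm\setminus\hat M_\pm.
\end{equation}
Set
\[
\chi_\pm(n)=d_\pm\psi^\pm(n),\qquad
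\rho_\pm=|d_\pm|^2/|g_\pm|\ \text{ on }\si_\pm,\qquad \rho_\pm=0\ \text{ on }\R\setminus\si_\pm.
\]
Then $\chi_\pm(n)$ is holomorphic off $\si_\pm$, real on $\R\setminus\si_\pm$, and continuous on $\ov{\CC_+}$, and $\chi_\pm(\la,\cdot)$ is a nontrivial solution for every $\la$. By (W2), $\rho_\pm$ is continuous on $\R$ and comparable to $|P_\pm|$ on $\si_\pm$, and $|\chi_\pm(n)|\le C$ on $\si_\pm$ for all $n$. For large $\pm n$ the function $\chi_\pm(n)$ vanishes at infinity, so that $|\chi_\pm(n)|\le C$ everywhere by the maximum principle.

Denote by $\cV_n^\pm$ the real vector space of functions
\begin{equation}\label{V}
f=\sum_{m=n}^{\pm\infty}c(m)\chi_\pm(m),\qquad c\ \text{real and summable}.
\end{equation}
The tails of this series converge uniformly, including at infinity. Thus $f$ has the same holomorphy, reality, and continuity properties as $\chi_\pm(n)$, and $f/\chi_\pm(n)\to c(n)$ as $\la\to\infty$. In particular, $f$ determines $c$. Note also that $\la\cV_n^\pm\subset\cV^\pm_{n\mp1}$.

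A kernel $X$ belongs to $\cD_q^\pm$ if there is a positive nonincreasing sequence $s$ on $\Z$ such that
\begin{equation}\label{D}
\sum_{t>0}t^{q-1}s(t)<\infty,\qquad |X(n,m)|\le s(\pm(n+m))\quad\text{for }\pm m\ge\pm n\ge N,
\end{equation}
with some $N$. We call a real matrix $K_\pm$ \emph{triangular} if $K_\pm(n,m)=0$ for $\pm m<\pm n$, its rows are summable, and its diagonal is positive. \emph{Transformation operators} for $H$ are triangular matrices $K_\pm$ with
\[
HK_\pm=K_\pm H^\pm,\qquad K_\pm-I\in\cD_1^\pm.
\]
The first relation says that $\vp_\pm=K_\pm\chi_\pm$ solves $H\vp_\pm=\la\vp_\pm$.

\begin{lemma}\label{lemK}
Every $H\in\cB_q$, $q\ge1$, has transformation operators with $K_\pm-I\in\cD_q^\pm$.
\end{lemma}

\begin{proof}
Put $G(n,j)=g\,\breve\psi(n)\psi(j)$. For $n\le j$ this is the kernel of $(H^+-\la)^{-1}$. Let $Y_{nj}=G(n,j)-G(j,n)$ for $n<j$ and $Y_{nj}=0$ otherwise. Then $(H^+-\la)Y=I$, so $Y_{nj}(\la)$ is a real polynomial of degree $j-n-1$ for $n<j$. Consequently, the symmetric matrix $\Gamma_{nj}=Y_{nj}(H^+)$ satisfies $\Gamma_{nj}(l,m)=0$ unless $|l-m|<j-n$.

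We claim that $\Gamma_{nj}(l,m)$ is bounded uniformly in all four indices. Let $[\,\cdot\,]$ denote the coefficient of $\la^{-1}$ at infinity. Expanding the resolvent gives $\Gamma_{nj}(l,m)=-[Y_{nj}G(l,m)]$ for $l\le m$. So it suffices to bound $[Q]$ for $Q=G(n,j)G(l,m)$ with arbitrary indices. The other branch of $Q$ is $\breve Q=G(j,n)G(m,l)$. By (W1) one of the two is $O(\la^{-2})$, and hence $[Q]$ equals $0$ or $[Q+\breve Q]$. The function $Q+\breve Q$ is rational, has no finite poles off $\si_+$, and is bounded by $C|P|^{-2}$ on $\si_+$ by (W2). Its finite poles are therefore simple, lie at the band edges, and have uniformly bounded residues. Their sum is $[Q+\breve Q]$, and the claim follows.

Now let $V=H-H^+$, $\eta(j)=2^{-j}+\sum_l|V(j,l)|$, and $s(t)=\sum_{j\ge t/2}\eta(j)$, so that $\sum_{t>0}t^{q-1}s(t)<\infty$. For kernels $X(n,m)$, $n\ge N\ge0$, which vanish for $m<n$, define
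\[
(AX)(n,m)=\sum_{j>n}\sum_l (VX)(j,l)\,\Gamma_{nj}(l,m).
\]
In a nonzero term we have $l\ge j-1$ and $|l-m|<j-n$. This implies $m\ge n$ and $j+l-1\ge n+m$, and it leaves at most $2j$ values of $l$. For $X=I$ we also have $l\le j+1$, so $|(AI)(n,m)|\le Cs(n+m)$. If $|X(n,m)|\le s(n+m)$, then $|(VX)(j,l)|\le\eta(j)s(j+l-1)$ and
\[
|(AX)(n,m)|\le Cs(n+m)\sum_{j>N}j\,\eta(j)\le\tfrac12s(n+m)
\]
for large $N$. Hence $K=\sum_{i\ge0}(-A)^iI$ solves $K=I-AK$, and $K-I\in\cD_q$. Increasing $N$, we have $K(n,n)>0$.

Applied to $\chi$, the equation $K=I-AK$ reads $\vp=\chi-YV\vp$. Thus $(H-\la)\vp(n)=0$ for $n>N$, that is, $HK=KH^+$ holds in these rows. We define the rows $n<N$ of $K$ recursively by the same relation. This preserves triangularity, with $K(n-1,n-1)=K(n,n)a^+(n-1)/a(n-1)$.
\end{proof}

Let $H$ be any Jacobi operator with transformation operators. With $\kappa_\pm(n,m)=K_\pm(n,m)/K_\pm(n,n)$ for $m\ne n$, the entries $(n,n\mp1)$ and $(n,n)$ of $HK_\pm=K_\pm H^\pm$ give
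\begin{equation}\label{ab}
\begin{split}
a(n)&=a^\pm(n)\big(K_\pm(n+1,n+1)/K_\pm(n,n)\big)^{\pm1},\\
b(n)&=b^+(n)+a^+(n)\kappa_+(n,n+1)-a^+(n-1)\kappa_+(n-1,n),\\
b(n)&=b^-(n)+a^-(n-1)\kappa_-(n,n-1)-a^-(n)\kappa_-(n+1,n).
\end{split}
\end{equation}
As $n\to\pm\infty$, the $\ell^1$ norm of the $n$th row of $K_\pm-I$ tends to zero, and hence so do $a-a^\pm$, $b-b^\pm$, and $\vp_\pm-\chi_\pm$. Therefore
\begin{equation}\label{wr}
\{\ov{\vp_\pm},\vp_\pm\}=\mp\I\rho_\pm\quad\text{on }\R.
\end{equation}
For the same reason $K_\pm$ is injective on bounded sequences on a remote half-axis, so $\vp_\pm(\la,\cdot)$ is nontrivial for every $\la$. For $\la\notin\si_\pm$ it decays exponentially at $\pm\infty$. The \emph{Jost solutions} are $\phi_\pm=K_\pm\psi^\pm=\vp_\pm/d_\pm$. They are determined by $H$: by \eqref{wr}, for $\la\in\inte\si_\pm$ no nontrivial solution tends to zero at $\pm\infty$.

\medskip
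{\it Step 3} (The scattering data). Put
\begin{gather*}
\si=\si_+\cup\si_-,\qquad \si^{(2)}=\si_+\cap\si_-,\qquad \si_\pm^{(1)}=\clos(\si_\pm\setminus\si^{(2)}),\\
\Sigma_v=\pa\si\cup(\pa\si_+^{(1)}\cap\pa\si_-^{(1)}).
\end{gather*}
Thus $\Sigma_v$ consists of the points of $\si$ which are interior to neither $\si_+$ nor $\si_-$, that is, at which $\rho_+=\rho_-=0$. The transmission and reflection coefficients are defined by
\begin{equation}\label{TR}
T_\pm\phi_\mp=\ov{\phi_\pm}+R_\pm\phi_\pm\quad\text{on }\si_\pm.
\end{equation}
Let $\si_d=\{\la_1,\dots,\la_p\}$ be the set of eigenvalues of $H$ outside $\si$, which will turn out to be finite, and let $\ga_{\pm,k}^{-1}=\sum_n(\delta_\pm\phi_\pm)(\la_k,n)^2$. The scattering data are
\begin{equation}\label{S}
\cS=\big\{R_\pm,\,T_\pm\text{ on }\si_\pm;\ \ \la_1,\dots,\la_p\in\R\setminus\si;\ \ \ga_{\pm,1},\dots,\ga_{\pm,p}>0\big\}.
\end{equation}
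Here are the first three conditions of \cite{EMT} on a set of this form. Functions on the spectrum which agree outside a finite set are identified.

\smallskip\noindent${\bf I}$.
\begin{enumerate}[\bf(a)]
\item On the lower side of the cut $\si_\pm$, the values of $R_\pm$ and $T_\pm$ are the complex conjugates of those on the upper side.
\item $R_\pm=T_\pm/\ov{T_\pm}$ on $\si_\pm^{(1)}$.
\item $1-|R_\pm|^2=g_\pm g_\mp^{-1}|T_\pm|^2$ on $\si^{(2)}$.
\item $\ov{R_\pm}\,T_\pm+R_\mp\ov{T_\pm}=0$ on $\si^{(2)}$.
\end{enumerate}

\smallskip\noindent${\bf II}$. We have $T_\pm=1/(g_\pm W)$ with one function $W$, meromorphic in $\CC\setminus\si$, such that:
\begin{enumerate}[\bf(a)]
\item $\tilde W=\delta_+\delta_-W$ is holomorphic in $\CC\setminus\si$ and real on $\R\setminus\si$. Its zeros are the $\la_k$, and $\tilde W'(\la_k)^2\ga_{+,k}\ga_{-,k}=1$.
\item $\hat W=\hat\delta_+\hat\delta_-W$ is continuous on $\ov{\CC_+}$, and its zeros on $\si$ lie in $\Sigma_v$. Near such a zero $E$, the function $1/\hat W$ is $O(|\la-E|^{-1/2})$ on $\si$ and $O(|\la-E|^{-1/2-\varepsilon})$ off $\si$, for $\varepsilon>0$.
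\item $T_+(\infty)=T_-(\infty)>0$.
\end{enumerate}

\smallskip\noindent${\bf III}$.
\begin{enumerate}[\bf(a)]
\item $R_\pm$ is continuous on $\inte\si_\pm$ and at those band edges where $\hat W\ne0$.
\item At a point $E\in\pa\si_+\cap\pa\si_-$ with $\hat W(E)\ne0$, the value $R_\pm(E)$ is $1$ if $E\in\hat M_\pm$ and $-1$ otherwise.
\end{enumerate}
\smallskip

Condition ${\bf I}$, {\bf(a)} merely allows us to ignore the lower sides. For the data of an operator it follows by conjugating \eqref{TR}. We will prove that ${\bf II}$, {\bf(b)} is necessary even with $\varepsilon=0$, and for sufficiency we use it with any one $\varepsilon<1/2$.

Introduce
\[
w=d_+d_-W,\qquad \beta_{\pm,k}=\ga_{\pm,k}\,(\delta_\pm/d_\pm)(\la_k)^2.
\]
By the properties of \eqref{d}, condition ${\bf II}$ does not change if both $\tilde W$ and $\hat W$ are replaced by $w$, and $\ga_{\pm,k}$ by $\beta_{\pm,k}$. We use it in this form. The other two conditions simplify considerably.

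\begin{lemma}\label{lemv}
Assume ${\bf I}$, {\bf(a)} and ${\bf II}$. Then ${\bf I}$ and ${\bf III}$ hold if and only if $R_\pm=d_\pm v_\pm/(\ov{d_\pm}\,w)$ with continuous functions $v_\pm$ on $\R$ such that
\begin{equation}\label{v}
v_-=\ov{v_+},\qquad |w|^2-|v_\pm|^2=\rho_+\rho_-,\qquad v_\pm=-w\ \text{ on }\R\setminus\si_\pm.
\end{equation}
\end{lemma}

\begin{proof}
Define $v_\pm=R_\pm w\,\ov{d_\pm}/d_\pm$ on $\si_\pm$ and $v_\pm=-w$ elsewhere. Insert $T_\pm=d_+d_-/(g_\pm w)$ into ${\bf I}$, and recall that $g_\pm=\I|g_\pm|$ on $\si_\pm$ while $d_\pm$ is real off $\si_\pm$. Then {\bf(b)} and {\bf(d)} become the first identity in \eqref{v} on $\si_\pm^{(1)}$ and on $\si^{(2)}$, and {\bf(c)} becomes the second one on $\si^{(2)}$. On the rest of the line both identities are then automatic.

By \eqref{phase}, condition ${\bf III}$ says the following at the points where $w\ne0$: the restriction of $v_\pm$ to $\si_\pm$ is continuous, and it equals $-w$ at the common edges. This certainly holds if $v_\pm$ are continuous on $\R$. Conversely, it shows that $v_\pm$ is continuous at such a point unless the point lies in $\pa\si_\pm\setminus\pa\si_\mp$. So one of the two functions is continuous there, and hence both are. At the zeros of $w$ continuity follows from $|v_\pm|\le|w|$.
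\end{proof}

\begin{lemma}\label{lemS}
If $H$ has transformation operators, then $\si_d$ is finite, the scattering data satisfy ${\bf I}$--${\bf III}$, and $w=\{\vp_-,\vp_+\}$. For each $n$, the functions $f_\pm=\vp_\pm(n)$ satisfy
\begin{align}
\rho_\pm f_\mp&=\I\big(w\ov{f_\pm}+v_\pm f_\pm\big)\quad\text{on }\si,\label{rel}\\
f_\mp(\la_k)&=-w'(\la_k)\beta_{\pm,k}f_\pm(\la_k)\in\R.\label{relk}
\end{align}
\end{lemma}

\begin{proof}
Define $w=\{\vp_-,\vp_+\}$ and $v_+=\ov{v_-}=\{\ov{\vp_+},\vp_-\}$. The function $w$ is holomorphic off $\si$, real on $\R\setminus\si$, and continuous on $\ov{\CC_+}$. The functions $v_\pm$ are continuous on $\R$, and $v_\pm=-w$ off $\si_\pm$, where $\vp_\pm$ is real. Any three solutions obey $\{y_1,y_2\}y_3+\{y_2,y_3\}y_1+\{y_3,y_1\}y_2=0$. For $\ov{\vp_\pm},\vp_\pm,\vp_\mp$ this is \eqref{rel}, by \eqref{wr}. Inserting one of the relations \eqref{rel} into the other completes \eqref{v}. If $w(E)=0$ with $E\in\si$, then $v_\pm(E)=0$ by \eqref{v} and $\rho_\pm(E)=0$ by \eqref{rel}, so $E\in\Sigma_v$. Comparison of \eqref{rel} with \eqref{TR} yields $T_\pm=d_+d_-/(g_\pm w)$ and $R_\pm=d_\pm v_\pm/(\ov{d_\pm}\,w)$. By Lemma~\ref{lemv} it remains to finish the proof of ${\bf II}$.

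The zeros of $w$ off $\si$ are exactly the eigenvalues there, and
\begin{equation}\label{green}
(H-\la)^{-1}(n,n)=\vp_+(n)\vp_-(n)/w.
\end{equation}
As $\la\to\infty$ this gives $T_\pm(\infty)K_+(0,0)K_-(0,0)=1$, hence {\bf(c)}. As $y\downarrow0$, the operator $-\I y(H-\la_k-\I y)^{-1}$ tends strongly to the eigenprojection. So $\la_k$ is a simple zero of $w$, and $-\vp_+(n)\vp_-(n)/w'=\beta_{\pm,k}\vp_\pm(n)^2$ at $\la_k$. Since $\vp_\pm(\la_k,\cdot)$ are proportional, \eqref{relk} and {\bf(a)} follow.

Finally, let $w(E)=0$ with $E\in\si$. We show that
\begin{equation}\label{low}
|w(\la)|\ge c|\la-E|^{1/2}\quad\text{near }E
\end{equation}
with some $c>0$. This gives {\bf(b)} and prevents the eigenvalues from accumulating. Assume $E=0$. The solutions $\vp_\pm(0,\cdot)$ are proportional, so both are nonzero at some site $n$. The function
\[
M=-\frac{w}{\vp_+(n)\vp_-(n)}=a(n)\bigg(\frac{\vp_-(n+1)}{\vp_-(n)}-\frac{\vp_+(n+1)}{\vp_+(n)}\bigg)
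\]
is continuous in $\ov{\CC_+}$ near $0$, and $2\Im M=\rho_+|\vp_+(n)|^{-2}+\rho_-|\vp_-(n)|^{-2}$ on $\R$ by \eqref{wr}. On a small interval $[-r,r]$, therefore, $\Im M(x)$ is comparable to $|x|^{1/2}$ on $\si$ and vanishes off $\si$. We have
\[
M(\la)=\frac1\pi\int_{-r}^{r}\Big(\frac1{x-\la}-\frac1x\Big)\Im M(x)\,dx+O(|\la|),
\]
because the remainder is holomorphic at $0$ by the reflection principle and tends to zero along the imaginary axis.

Let $\la=\xi+\I y\in\CC_+$ be small. Suppose that $\xi\in\si$, say $\xi\in[0,r]\subset\si$. The range $\xi+y<x<\xi+2y$ alone shows that the imaginary part of the integral is at least $c|\la|^{1/2}$. Suppose that $\xi\notin\si$, say $\xi<0$. Then the integral extends over $[0,r]$, where $|x-\la|\ge\max(x,|\la|)$. The real part of the bracket is nonpositive there, and at most $-1/(2x)$ for $x<|\la|/2$. So the real part of the integral is at most $-c|\la|^{1/2}$. This proves \eqref{low} in $\CC_+$, and continuity and symmetry give the rest.
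\end{proof}

\medskip
{\it Steps 4--5} (The scalar product and the Marchenko equations).
Let $\cS$ be any set \eqref{S} which satisfies ${\bf I}$--${\bf III}$; it need not come from an operator. Its Marchenko kernels are
\begin{equation}\label{F}
\begin{split}
F_\pm(n,m)={}&\frac1\pi\Re\int_{\si_\pm}R_\pm\psi^\pm(n)\psi^\pm(m)|g_\pm|\,dx\\
&+\frac1{2\pi}\int_{\si_\mp^{(1)}}|T_\mp|^2\psi^\pm(n)\psi^\pm(m)|g_\mp|\,dx\\
&+\sum_{k=1}^p\ga_{\pm,k}\tilde\psi^\pm(\la_k,n)\tilde\psi^\pm(\la_k,m).
\end{split}
\end{equation}

Call a pair $f=(f_+,f_-)$ of measurable functions on $\si\cup\si_d$ \emph{admissible} if it satisfies \eqref{rel} almost everywhere and \eqref{relk}, with both signs. Admissible pairs form a real vector space. Off $\si_\pm$, relation \eqref{rel} just says that $f_\pm$ is real. For two admissible pairs $e,f$, let $\nu[e,f]$ be the real measure with
\begin{equation}\label{nu}
\text{density}\ \ \frac1\pi\Im\frac{e_+f_-}{w}\ \text{ on }\si,\qquad
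\text{mass}\ \ -\frac{e_+f_-}{w'}(\la_k)\ \text{ at }\la_k.
\end{equation}
It involves only $e_+$ and $f_-$. Nevertheless it is symmetric in $e,f$, and nonnegative for $e=f$. Indeed, the mass at $\la_k$ equals $\beta_{\pm,k}e_\pm f_\pm$, and on $\si$
\begin{equation}\label{pos}
\begin{split}
\rho_+e_-\ov{f_-}+\rho_-e_+\ov{f_+}
&=\I(w\ov{e_+}+v_+e_+)\ov{f_-}-\I e_+(\ov wf_-+v_+\ov{f_-})\\
&=2|w|^2\Im(e_+f_-/w).
\end{split}
\end{equation}

A function $f\in\cV_n^\pm$ extends to an admissible pair $J_\pm f$ as follows. Take $f_\pm=f$, define $f_\mp$ on $\si_\pm\cup\si_d$ by \eqref{rel} and \eqref{relk}, and put
\begin{equation}\label{J}
f_\mp=\I\rho_\mp f/(2\ov w)\quad\text{on }\si\setminus\si_\pm.
\end{equation}
The remaining relations follow by substitution from \eqref{v}, ${\bf II}$, {\bf(a)}, and the reality of $f$ off $\si_\pm$.

Let $\Pi$ be the monic polynomial with simple zeros at the points of $\pa\si_+\cup\pa\si_-\cup\si_d$. We call a real measure $\nu$ on $\si\cup\si_d$ \emph{tame} if on $\si$ it has a density $\nu'=O(|\Pi|^{-1/2})$, and we set $\nu'=0$ off $\si$. By ${\bf II}$, {\bf(b)} we have $|w|^{-1}\le C|\Pi|^{-1/2}$ and $\rho_\pm\le C|w|$ on $\si$. Moreover, $\rho_\pm^{-1}\le C|\Pi|^{-1/2}$ on $\si_\pm$. Hence both components of $J_\pm f$, divided by $w$, are bounded by $C|f||\Pi|^{-1/2}$. It follows that $\nu[J_\pm f,J_\pm h]$ and $\nu[J_+f,J_-h]$ are tame, with total variation at most
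\begin{equation}\label{var}
C\sup_{\si\cup\si_d}|f|\,\sup_{\si\cup\si_d}|h|.
\end{equation}
On the linear span of all pairs $J_\pm f$ we thus obtain a positive semidefinite scalar product
\[
\langle e,f\rangle=\nu[e,f](\R),\qquad \|f\|^2=\langle f,f\rangle,
\]
for which multiplication by $\la$ is symmetric. By \eqref{var}, series \eqref{V} may be inserted term by term.

The measure $\nu[J_\pm f,J_\pm h]$ has density $\Re(f\ov h+fhv_\pm/w)/(\pi\rho_\pm)$ on $\si_\pm$, density $\rho_\mp fh/(2\pi|w|^2)$ on $\si\setminus\si_\pm$, and masses $\beta_{\pm,k}fh$. In view of (W2) and \eqref{F}, this means that
\begin{equation}\label{gram}
\langle J_\pm\chi_\pm(n),J_\pm\chi_\pm(m)\rangle=\delta(n,m)+F_\pm(n,m).
\end{equation}

Mixed scalar products will be computed from the Cauchy transform $\cC\nu(\la)=\int(x-\la)^{-1}d\nu(x)$. Say that $\Phi$ has \emph{$L^p$ boundary values} if $\Phi(\cdot+\I y)$ converges in $L^p_{\rm loc}(\R)$ as $y\downarrow0$. For tame $\nu$, the function $\Pi\,\cC\nu$ has $L^2$ boundary values, since it differs by a polynomial from the Cauchy transform of the bounded density $\Pi\nu'$. Moreover, $\Phi=\cC\nu$ satisfies the inversion formulas
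\begin{equation}\label{inv}
\begin{gathered}
\Im\Phi=\pi\nu'\quad\text{a.e.\ on }\R,\\
\lim_{y\downarrow0}\big(-\I y\,\Phi(x+\I y)\big)=\nu(\{x\})\quad\text{if }\Pi(x)=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemC}
Let $\nu$ be tame and let $\Phi$ be holomorphic in $\CC_+$. Suppose that $\Pi^2\Phi$ has $L^1$ boundary values, that \eqref{inv} holds, and that $-\la\Phi(\la)\to c$ as $\la\to\infty$. Then $\nu(\R)=c$.
\end{lemma}

\begin{proof}
The function $\Pi^2(\Phi-\cC\nu)$ has real $L^1$ boundary values, so it extends by reflection to an entire function (Morera's theorem). Thus $\Phi-\cC\nu$ is meromorphic in $\CC$, with poles at most at the zeros of $\Pi$. The second formula in \eqref{inv} excludes these poles, and $\Phi=\cC\nu$ by Liouville's theorem.
\end{proof}

Let $f_\pm\in\cV_n^\pm$ have the coefficients $c_\pm$. By ${\bf II}$, the function $\Phi=f_+f_-/w$ is $o(|\la-E|^{-1})$ at each band edge $E$, and $\Pi^2\Phi$ is continuous on $\ov{\CC_+}$. By \eqref{nu}, the lemma applies to $\Phi$ and $\nu[J_+f_+,J_-f_-]$, and gives
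\begin{equation}\label{dual}
\langle J_+f_+,J_-f_-\rangle=\tau_n\,c_+(n)c_-(n),\qquad
\tau_n=-\lim_{\la\to\infty}\frac{\la\chi_+(n)\chi_-(n)}{w}.
\end{equation}
Here $\tau_n>0$ by (W1) and ${\bf II}$, {\bf(c)}.

\begin{theorem}\label{thmM}
If $H$ has transformation operators $K_\pm$ and scattering data $\cS$, then
\begin{equation}\label{M}
K_\pm(n,m)+\sum_{l=n}^{\pm\infty}K_\pm(n,l)F_\pm(l,m)=\frac{\delta(n,m)}{K_\pm(n,n)},\qquad\pm m\ge\pm n.
\end{equation}
\end{theorem}

\begin{proof}
The pair $e=(\vp_+(n),\vp_-(n))$ is admissible by Lemma~\ref{lemS}. It shares its first component with $J_+\vp_+(n)$ and its second with $J_-\vp_-(n)$. So for $f=J_+\chi_+(m)$,
\[
\nu[J_+\vp_+(n),f]=\nu[e,f]=\nu[f,e]=\nu[f,J_-\vp_-(n)].
\]
By \eqref{gram} and \eqref{dual}, the left side of \eqref{M} therefore equals $\tau_nK_-(n,n)\delta(n,m)$. Letting $\la\to\infty$ in \eqref{green} we find $\tau_nK_+(n,n)K_-(n,n)=1$.
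\end{proof}

The last condition concerns the decay of $F_\pm$. Put $\alpha=q$ for $q\ge2$ and $\alpha=0$ for $q=1$.

\smallskip\noindent${\bf IV_q}$.
\begin{enumerate}[\bf(i)]
\item There are $p_\pm(j)\ge0$ with $\sum_{j=0}^{\pm\infty}|j|^qp_\pm(j)<\infty$, and $C_\pm(n)>0$, nonincreasing as $n\to\pm\infty$, such that\footnote{The kernels are symmetric. The range $\pm m\ge\pm n$ is the one in which this estimate is proved in \cite{EMT}.}
\[
|F_\pm(n,m)|\le C_\pm(n)\sum_{j=n+m}^{\pm\infty}p_\pm(j),\qquad\pm m\ge\pm n.
\]
\item The following two series converge:
\begin{gather*}
\sum_{n=0}^{\pm\infty}|n|^\alpha\big|F_\pm(n,n)-F_\pm(n\pm1,n\pm1)\big|,\\
\sum_{n=0}^{\pm\infty}|n|^\alpha\big|a^\pm(n)F_\pm(n,n+1)-a^\pm(n-1)F_\pm(n-1,n)\big|.
\end{gather*}
\end{enumerate}

\begin{lemma}\label{lemD}
Let $\cS$ satisfy ${\bf I}$--${\bf III}$ and let $K_\pm$ be triangular solutions of \eqref{M}. Then ${\bf IV_q}$, {\bf(i)} is equivalent to $K_\pm-I\in\cD_q^\pm$. If this holds and $HK_\pm=K_\pm H^\pm$ for a Jacobi operator $H$, then ${\bf IV_q}$, {\bf(ii)} is equivalent to $H\in\cB_\alpha$.
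\end{lemma}

\begin{proof}
First, {\bf(i)} is equivalent to $F\in\cD_q$. For large $n$ this is summation by parts, with $p(j)=s(j)-s(j+1)$. The bound $|F(n,m)|\le C(n)s(n+m)$ then extends to all $n$ by downward induction. Indeed, $H^+F=FH^+$ by \eqref{F}, and for $m>n$ this expresses $F(n-1,m)$ through $F(n,m-1)$, $F(n,m)$, $F(n,m+1)$, $F(n+1,m)$ with bounded coefficients. The entries with $m=n-1,n$ are absorbed in $C(n-1)$.

Put $\kappa(n,n)=1-K(n,n)^{-2}$. Then $K-I\in\cD_q$ is equivalent to $\kappa\in\cD_q$, and \eqref{M} reads
\begin{equation}\label{kap}
\kappa(n,m)+F(n,m)=-\sum_{l>n}\kappa(n,l)F(l,m),\qquad m\ge n.
\end{equation}
Suppose that \eqref{D} holds for one of $\kappa$, $F$, and enlarge $N$ so that $\sum_{t>2N}s(t)\le\frac12$. We show that the other kernel obeys \eqref{D} with $2s$. If the bound is known for $\kappa$, let $B(t)$ be the supremum of $|F(n,m)|$ over $n,m\ge N$, $n+m\ge t$. It is finite by \eqref{var} and \eqref{gram}, and \eqref{kap} gives $B(t)\le s(t)+\frac12B(t)$. If the bound is known for $F$, let $L=\sum_{l>n}|\kappa(n,l)|$, $n\ge N$. Then $|\kappa(n,m)|\le(1+L)s(n+m)$ by \eqref{kap}, and summation over $m>n$ gives $L\le1$.

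It follows that the right side of \eqref{kap} is at most $2\sum_{t>2n}s(t)^2$ in modulus for $n\ge N$. By monotonicity $t^qs(t)$ is bounded for $t>0$. Since $\alpha\le2q-2$, we get
\[
\sum_{n>0}n^\alpha\sum_{t>2n}s(t)^2\le\sum_{t>0}t^{2q-1}s(t)^2<\infty.
\]
So $F$ may be replaced by $\kappa$ in {\bf(ii)}. By \eqref{ab}, the two differences in {\bf(ii)} then become
\[
K(n+1,n+1)^{-2}\big(1-a(n)^2/a^+(n)^2\big)\quad\text{and}\quad b(n)-b^+(n).
\]
As $K(n,n)\to1$, the first is comparable in modulus to $|a(n)-a^+(n)|$.
\end{proof}

Lemmas~\ref{lemK}, \ref{lemS}, \ref{lemD} and Theorem~\ref{thmM} together prove the first half of the characterization.

\begin{theorem}\label{thmN}
For every $q\ge1$, the scattering data of an operator in $\cB_q(H^+,H^-)$ satisfy ${\bf I}$--${\bf IV_q}$.
\end{theorem}

\section{Inverse scattering problem}

Now let $\cS$ be a set of the form \eqref{S} which satisfies ${\bf I}$--${\bf IV_q}$ for some $q\ge1$.

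\medskip
{\it Step 6} (Solution of the Marchenko equations).

\begin{lemma}\label{lemE}
If $f\in\cV_n^\pm$ and $\|J_\pm f\|=0$, then $f=0$. Each of the equations \eqref{M} has exactly one triangular solution.
\end{lemma}

\begin{proof}
If $\|J_+f\|=0$, then $f$ vanishes on $\si_-$ by \eqref{pos}. Being holomorphic in $\CC_+$ and continuous up to $\R$, it vanishes identically. By \eqref{gram}, the quadratic form of $I+F$ is therefore strictly positive on the real space $\ell^1([n,\infty))$. By ${\bf IV_q}$, {\bf(i)}, the operator $F$ on this space is the norm limit of its truncations to $l+m\le t$, hence compact. So $(I+F)c=\delta(n,\cdot)$ has a unique solution, and $c(n)>0$, since $c(n)$ is the value of the form at $c$. Equation \eqref{M} says precisely that $K(n,n)K(n,\cdot)=c$, that is, $K(n,\cdot)=c/\sqrt{c(n)}$.
\end{proof}

Define $\vp_\pm=K_\pm\chi_\pm$. By \eqref{gram}, the Marchenko equations read
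\begin{equation}\label{orth}
\langle J_\pm\vp_\pm(n),J_\pm\chi_\pm(m)\rangle=\frac{\delta(n,m)}{K_\pm(n,n)},\qquad\pm m\ge\pm n.
\end{equation}
In particular, $J_\pm\vp_\pm(n)$ is a unit vector orthogonal to $J_\pm\cV^\pm_{n\pm1}$.

\medskip
{\it Step 7} (Agreement of the two solutions).

\begin{lemma}\label{lemU}
We have $\|J_+\vp_+(n)-J_-\vp_-(n)\|=0$ for every $n$.
\end{lemma}

\begin{proof}
Write $e^+=J_+\vp_+(n)=(\vp_+(n),h_-)$ and $e^-=J_-\vp_-(n)=(h_+,\vp_-(n))$. By \eqref{dual},
\[
\langle e^+,e^-\rangle=c:=\tau_nK_+(n,n)K_-(n,n)>0.
\]
We will show that $\langle e^-,e^+\rangle=1/c$. Then $c=1$ and $\|e^+-e^-\|^2=2-2c=0$.

Let $S_\pm(\la,m)$ be the Cauchy transform of $\nu[e^\pm,J_\pm\chi_\pm(m)]$. This measure has density $\pi^{-1}\Im(\chi_\pm(m)h_\mp/w)$ and masses $-\chi_\pm(m)h_\mp/w'$. Applying $H^\pm-\la$ in the variable $m$ cancels the Cauchy kernel and leaves the left side of \eqref{orth}. Hence, for $\la\in\CC_+$, the sequence $S_\pm(\la,m)$, $\pm m\ge\pm n$, solves the background equation. It is bounded by \eqref{var}, so its Wronskian with the decaying solution $\chi_\pm$ is zero. Thus
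\begin{equation}\label{u}
S_\pm(\la,m)=u_\pm(\la)\chi_\pm(\la,m),\qquad\pm m\ge\pm n,
\end{equation}
with $u_\pm$ holomorphic in $\CC_+$. Since $\chi_\pm(n)$ and $\chi_\pm(n\pm1)$ have no common zeros, the coefficients in
\begin{equation}\label{u2}
u_\pm=\frac{\ov{\chi_\pm(n)}\,S_\pm(n)+\ov{\chi_\pm(n\pm1)}\,S_\pm(n\pm1)}{|\chi_\pm(n)|^2+|\chi_\pm(n\pm1)|^2}
\end{equation}
are continuous on $\ov{\CC_+}$.

We apply Lemma~\ref{lemC} to
\[
\Phi=wu_+u_-,\qquad \nu=\nu[e^-,e^+].
\]
By \eqref{u2} the functions $\Pi u_\pm$ have $L^2$ boundary values, so $\Pi^2\Phi$ has $L^1$ boundary values. By \eqref{orth} we have $-\la S_\pm(n)\to1/K_\pm(n,n)$ at infinity, and therefore
\[
-\la\Phi=\frac{-w}{\la\chi_+(n)\chi_-(n)}\cdot\la S_+(n)\cdot\la S_-(n)\to\frac1c.
\]
It remains to verify \eqref{inv}, where $\nu$ has density $\pi^{-1}\Im(h_+h_-/w)$ and masses $-h_+h_-/w'$.

\emph{Boundary values.} By \eqref{u}, $\Im(\chi_\pm(m)u_\pm)$ equals $\Im(\chi_\pm(m)h_\mp/w)$ a.e.\ on $\si$ and vanishes a.e.\ off $\si$, for $m=n,n\pm1$. On $\inte\si_\pm$ these two values $\chi_\pm(m)$ are linearly independent over $\R$, because $\{\ov{\chi_\pm},\chi_\pm\}\ne0$. Off $\si_\pm$ they are real and not both zero. Hence $u_\pm$ and $\Phi$ are real off $\si$, and almost everywhere
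\[
u_\pm=h_\mp/w\ \text{ on }\si_\pm,\qquad \Im u_\pm=\Im(h_\mp/w)\ \text{ on }\si\setminus\si_\pm.
\]
On $\si_+$ we obtain $\Im\Phi=\Im(h_-u_-)=\Im(h_-h_+/w)$, since $h_-$ is real off $\si_-$. The same argument applies on $\si_-$.

\emph{Eigenvalues.} For $\la=\la_k+\I y$, $y\downarrow0$, formula \eqref{u2} gives $-\I yu_\pm\to-(h_\mp/w')(\la_k)$, that is, $wu_\pm\to h_\mp(\la_k)$. Hence $-\I y\Phi\to-(h_+h_-/w')(\la_k)$.

\emph{Band edges.} Let $\la=E+\I y$ with $E\in\pa\si_+\cup\pa\si_-$. We need $\Phi=o(1/y)$. The substitution $x=E+yt$ shows that the Cauchy transform of a tame measure is $O(y^{-1/2})$, and that it is $o(y^{-1/2})$ if the density is $o(|x-E|^{-1/2})$. So $u_\pm=O(y^{-1/2})$ by \eqref{u2}, which suffices if $w(E)=0$. Let $w(E)\ne0$. Then $h_\mp$ is bounded near $E$ on $\si\setminus\si_\pm$ by \eqref{J}, while on $\si_\pm$
\[
h_\mp=\I\big(w\ov{\vp_\pm(n)}+v_\pm\vp_\pm(n)\big)/\rho_\pm.
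\]
By Lemma~\ref{lemv} the numerator is continuous on $\R$ and vanishes off $\si_\pm$. It therefore vanishes at $E$ whenever $\rho_\pm$ does. In all cases $h_\mp=o(|x-E|^{-1/2})$, so $u_\pm=o(y^{-1/2})$, and again $\Phi=o(1/y)$.
\end{proof}

\begin{theorem}\label{thmS}
Let $\cS$ satisfy ${\bf I}$--${\bf IV_q}$, $q\ge1$, and let $K_\pm$ be the triangular solutions of \eqref{M}. Then the formulas \eqref{ab} give the same sequences $a>0$ and $b$ for both signs. The corresponding operator $H$ lies in $\cB_q(H^+,H^-)$ if $q\ge2$ and in $\cB_0(H^+,H^-)$ if $q=1$. It has the transformation operators $K_\pm$ and the scattering data $\cS$. No other operator with transformation operators, and in particular no other operator in $\cB_1(H^+,H^-)$, has these data.
\end{theorem}

\begin{proof}
We first work with the sign $+$ and omit $J_+$. Since $\la\vp_+(n)\in\cV^+_{n-1}$ has a positive leading coefficient and $K_+$ is triangular, we can write
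\[
\la\vp_+(n)=a(n-1)\vp_+(n-1)+b(n)\vp_+(n)+\tilde a(n)\vp_+(n+1)+f
\]
with real coefficients, $a(n-1)>0$, and $f\in\cV_{n+2}^+$. By \eqref{orth},
\[
\|f\|^2=\langle\la\vp_+(n),f\rangle=\langle\vp_+(n),\la f\rangle=0,
\]
so $f=0$ by Lemma~\ref{lemE}. Likewise $\tilde a(n)=\langle\vp_+(n),\la\vp_+(n+1)\rangle=a(n)$. Thus $H\vp_+=\la\vp_+$ for the Jacobi operator $H$ with coefficients $a$, $b$.

By Lemma~\ref{lemU} and \eqref{pos}, the second components of $J_+\vp_+(n)$ and $J_-\vp_-(n)$ agree a.e.\ on $\si_+$ and on $\si_d$. That is,
\begin{equation}\label{fin}
\rho_+\vp_-=\I(w\ov{\vp_+}+v_+\vp_+)\ \text{ on }\si_+,\qquad
\vp_-=-w'\beta_{+,k}\vp_+\ \text{ at }\la_k.
\end{equation}
Hence $H\vp_-=\la\vp_-$ on $\si_+$, and by analyticity for all $\la$. So $HK_\pm=K_\pm H^\pm$, and \eqref{ab} holds with both signs. Lemma~\ref{lemD} shows that $K_\pm$ are transformation operators for $H$ and that $H\in\cB_\alpha$.

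By Lemma~\ref{lemS}, the relations \eqref{fin} also hold with the quantities $w$, $v_+$, $\beta_{+,k}$ which belong to $H$. Since $\vp_+$ and $\ov{\vp_+}$ are linearly independent on $\inte\si_+$, the two versions of $w$ and of $v_+$ agree on $\si_+$. They then agree everywhere, by analyticity and \eqref{v}. This identifies $T_\pm$, $R_\pm$, and the $\la_k$. The second relation in \eqref{fin} identifies $\beta_{+,k}$, and ${\bf II}$, {\bf(a)} identifies $\beta_{-,k}$. So the scattering data of $H$ are $\cS$.

Finally, the transformation operators of any operator with data $\cS$ solve \eqref{M} by Theorem~\ref{thmM}. By Lemma~\ref{lemE} they equal $K_\pm$, and by \eqref{ab} the operator equals $H$.
\end{proof}

\end{document}
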